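# Exceptional Heun Operators and a Bochner Theorem for Quasi-Exactly Solvable Problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Exceptional orthogonal polynomials originated in the study of second-order operators that preserve a finite-dimensional space of polynomials with some degrees missing. We classify these operators in arbitrary codimension, assuming only that the space fills slightly more than two thirds of the polynomials of degree at most $n$. The bound is sharp. Each operator is a Heun operator with additional poles of trivial monodromy. If no exponent difference is an integer, a Heun operator with four singular points has as many such extensions of level $m$, counted with multiplicity, as there are $6$-tuples of partitions of total size $m$. Unlike the operators of exceptional orthogonal polynomials, these extensions are in general not Darboux transforms. We also count the monodromy-free rational potentials with any given polynomial part, and the even elliptic finite-gap potentials of any given type.

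*2020 Mathematics Subject Classification:* 33C47; 34M35; 34L40; 81Q80

## 1 Introduction and main results

Exceptional orthogonal polynomials are eigenfunctions of a second-order operator whose degree sequence has finitely many gaps. Every such operator is connected to a classical one by Darboux transformations [6]. For generic parameters the resulting families are indexed by one or two partitions. For integer parameters, confluent transformations add continuous families, such as the exceptional Legendre polynomials of [7]. The Jacobi case is classified in [8].

The subject grew out of an older question: which second-order operators preserve a *finite-dimensional* space of polynomials? Such operators are called quasi-exactly solvable. For the space of all polynomials of bounded degree, the answer is the Lie-algebraic class of Turbiner [12, 18], which consists of Heun operators. Post and Turbiner treated spaces spanned by monomials [15]. Gómez-Ullate, Kamran and Milson treated codimension one and found operators outside the Lie-algebraic class [11]. To our knowledge there is no classification in arbitrary codimension, and it has not been determined whether Darboux transformations again account for everything.

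A related problem is to describe the potentials with trivial monodromy. For rational potentials this was done by Duistermaat and Grünbaum in the decaying case [4], and by Oblomkov in the case of quadratic growth [14]. Both answers are given by Darboux transformations. Gibbons and Veselov showed that this description fails for sextic growth [10]; see [13] for a recent approach through master functions. Treibich studied even elliptic potentials with one or two pairs of poles away from the half-periods, where the counts are $6$ and $27$ [16, 17].

In this paper we reduce the first problem to the second, and we solve the second by an exact count valid for any number of poles. Several ingredients come from earlier work. The analysis of order sequences follows [6], and the local spaces $W_\nu$ below appear in [2, 14]. Felder and Veselov identified Oblomkov's potentials with fixed points in Wilson's Calogero–Moser space [5, 19], and we extend this identification to arbitrary potentials. The limit in which poles approach zeros of Hermite Wronskians was used by Conti and Masoero [3] to study a counting conjecture of Bazhanov, Lukyanov and Zamolodchikov [1].

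### 1.1 Notation and definitions

Let $\mathcal P_n$ be the space of complex polynomials in $z$ of degree at most $n$. Möbius maps act on it by $y(z)\mapsto(cz+d)^n y\big(\frac{az+b}{cz+d}\big)$.

Let $p\ne0$ be a polynomial of degree at most $4$. We regard it as a binary quartic, so that it has four roots in $\mathbb P^1$, counted with multiplicity. We place one root at infinity and write $Z\subset\mathbb C$ for the complement of the roots. The *flat coordinate* is $x=\int dz/\sqrt p$. Primes and $D$ denote derivatives in $x$, while $D_z$ and the subscript $z$ denote derivatives in $z$.

**Definition 1.1.** A potential $U$ is *monodromy-free* at a point if, for every $\lambda\in\mathbb C$, all solutions of $\psi''=(U+\lambda)\psi$ are meromorphic there.

For $a\in Z$ put
$$u_a(z)=\frac{2p(a)}{(z-a)^2}+\frac{p_z(a)}{z-a}.$$
In the flat coordinate its principal part is $2/(x-x(a))^2$. For a monic polynomial $\tau$ with roots in $Z$, let $u_\tau$ be the sum of the $u_a$ over the roots, repeated according to multiplicity.

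**Definition 1.2.** Let $V$ be a rational function with no poles in $Z$. We call $\tau$ a *locus polynomial* for $V$, of *level* $m=\deg\tau$, if $V+u_\tau$ is monodromy-free at every root of $\tau$.

By Lemma 2.1, each root $a$ then has multiplicity $\nu_a(\nu_a+1)/2$ with $\nu_a\in\mathbb N$. We write $|\nu|=\sum_a\nu_a$. In a local flat coordinate $\xi$ vanishing at $a$, set
$$W_\nu=\operatorname{span}\{\xi^{-\nu},\xi^{-\nu+2},\dots,\xi^{\nu-2}\}\oplus\xi^\nu\,\mathbb C[[\xi]].$$

A *Heun operator of degree* $k\in\mathbb N_0$ is an operator
$$T_0=pD_z^2+\Big(Q-\frac{k-1}2p_z\Big)D_z+\frac{k(k-1)}{12}p_{zz}-\frac k2Q_z+c,\qquad \deg Q\le2 .\tag{1.1}$$
This includes the confluent and hypergeometric cases. These are exactly the second-order operators that are holomorphic on $\mathbb C$ and, after $y\mapsto z^ky(1/z)$, also at infinity. They preserve $\mathcal P_k$, and (1.1) is Möbius covariant when $Q$ is regarded as a binary quadratic [12]. With $\gamma=\exp\int\frac{2Q-kp_z}{4p}\,dz$ we have $\gamma T_0\gamma^{-1}=D^2-V$, where
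$$V=\frac{Q^2-(k+1)Qp_z+\frac14k(k+2)p_z^2}{4p}+\frac{k+1}2Q_z-\frac{k(k+2)}{12}p_{zz}-c.\tag{1.2}$$

**Definition 1.3.** An *exceptional Heun operator* of level $m$ is an operator $T_\tau=T_0-u_\tau$, where $\tau$ is a locus polynomial of level $m$ for (1.2). We denote by $\mathcal U_\tau$ the space of rational functions $y$ such that $y=O(z^k)$ at infinity, all finite poles of $y$ are roots of $\tau$, and $\gamma y\in W_{\nu_a}$ at each root $a$.

Our count applies to more potentials than (1.2). Fix an integer $d_e\ge1$ for each distinct root $e$ of $p$. Let $\mathcal V$ be the space of rational functions with poles only at these roots, of orders at most $d_e$, and put
$$r=\sum_e(d_e+1)-2 .$$
Call $e$ *regular* if it is a simple root and $d_e=1$. At such a root, $V=(\theta_e^2-\frac14)(x-x(e))^{-2}+O(1)$ for some $\theta_e\in\mathbb C$.

**Definition 1.4.** A potential $V\in\mathcal V$ is *admissible* if $\theta_e\notin\mathbb Z$ at every regular root, and $V$ has a pole of order exactly $d_e$ at every other root.

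Finally, let $N_r(m)$ be the number of $r$-tuples of partitions of total size $m$:
$$\sum_{m\ge0}N_r(m)q^m=\prod_{j\ge1}(1-q^j)^{-r}.$$

### 1.2 Main results

The first theorem is the Bochner theorem for quasi-exactly solvable operators.

**Theorem 1.5.**

(a) An exceptional Heun operator $T_\tau$ preserves $\mathcal U_\tau$. We have $\tau\,\mathcal U_\tau\subset\mathcal P_{k+m}$ and $\dim\mathcal U_\tau\ge k+1$, with equality if $|\nu|\le k+1$.

(b) Conversely, let a second-order operator $T$ with meromorphic coefficients preserve a subspace $\mathcal U\subset\mathcal P_n$ with
$$3\dim\mathcal U>2n+4.\tag{1.3}$$
After a Möbius transformation, there are an exceptional Heun operator $T_\tau$ and a polynomial $\eta$ such that
$$T=\eta\,T_\tau\,\eta^{-1},\qquad \mathcal U\subset\eta\,\mathcal U_\tau\subset\mathcal P_n .$$

The bound (1.3) is sharp. For $n=3l+1$, the operator $z^{-1}D_z^2+zD_z$ preserves the span of the $z^j\in\mathcal P_n$ with $j\not\equiv2\pmod 3$, which has dimension $(2n+4)/3$. Its leading coefficient has a pole, so it is not of the stated form.

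The second theorem counts the locus polynomials. Their multiplicity is a positive integer, defined in Section 3. When $\tau$ has simple roots, it is the usual multiplicity of a solution of $m$ equations in $m$ unknowns.

**Theorem 1.6.** An admissible potential $V\in\mathcal V$ has finitely many locus polynomials of each level $m$, and their multiplicities add up to $N_r(m)$. For $V$ in a nonempty Zariski open subset of $\mathcal V$, there are exactly $N_r(m)$ of them.

For a Heun operator, put $\theta_e=\operatorname{Res}_e(Q\,dz/p)-\frac{k+1}2$ at each simple root of $p$. Following [6], two operators $T,\tilde T$ are *Darboux connected* if $\tilde TL=LT$ for some nonzero differential operator $L$ with rational coefficients.

**Theorem 1.7.** Let $T_0$ be a Heun operator of degree $k$, and let $p$ have $s$ distinct roots. Suppose that $\theta_e\notin\mathbb Z$ at the simple roots and that $Q$ does not vanish at the multiple roots.

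(a) There are $N_{s+2}(m)$ exceptional Heun operators $T_0-u_\tau$ of level $m$, counted with multiplicity. For fixed $p,k,m$ and generic $Q$, they are distinct.

(b) Let $s=4$, and suppose that $\sum_e\varepsilon_e\theta_e\notin\mathbb Z$ for all signs $\varepsilon_e$ that are not all equal. If $T_\tau$ is Darboux connected to a Heun operator, then $m=i(i+k+1)$ for some $i\in\mathbb N_0$. In particular, this never happens for $1\le m\le k+1$.

For $s=4$ the numbers in (a) are $6,27,98,315,918,\dots$. If $Q$ vanishes at a multiple root, moving that root to infinity gives $\deg p\le2$ and $\deg Q\le1$. This is the setting of Bochner operators, studied in [6].

Section 2 contains the local analysis and the proof of Theorem 1.5. Section 3 identifies locus polynomials with critical points on Calogero–Moser spaces. Section 4 proves Theorems 1.6 and 1.7, and Section 5 gives examples.

## 2 Trivial monodromy and invariant subspaces

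We use the following criterion of Duistermaat and Grünbaum [4, Proposition 3.3].

**Lemma 2.1.** A potential $U=\sum c_j\xi^j$ is monodromy-free at $\xi=0$ if and only if its pole has order at most two and, for some $\nu\in\mathbb N_0$,
$$c_{-2}=\nu(\nu+1),\qquad c_{-1}=c_1=\dots=c_{2\nu-1}=0 .$$

In that case $D^2-U$ preserves $W_\nu$, as one checks on monomials.

The property also passes to limits. Suppose that potentials which are monodromy-free throughout a closed disc converge uniformly on its boundary. Suppose that the limit has a single pole in the disc, of order at most two. Then the limit is monodromy-free, because its monodromy along the boundary is the identity and the singularity is regular.

**Lemma 2.2.** Let $U$ have at most a double pole, and put $L=D^2-U$. Let $M\subset\mathbb C((\xi))$ be an $L$-invariant subspace. Suppose that the orders of its nonzero elements are bounded below and include both parities.

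Then the least orders of the two parities are $-\nu$ and $\nu+1$ for some $\nu\in\mathbb N_0$. If $M$ contains an element of order $\nu+2j$ with $j\ge0$, then $U$ is monodromy-free and $M\subset W_\nu$. If $M$ contains $\xi^N\mathbb C[[\xi]]$ for some $N$, then $M=W_\nu$.

*Proof.* We have $L\xi^j=\sigma(j)\xi^{j-2}+\cdots$ with $\sigma(j)=j(j-1)-c_{-2}$. If $j$ is an order in $M$ and $\sigma(j)\ne0$, then so is $j-2$. The least even and least odd orders are therefore the roots of $\sigma$. Their sum is $1$, which proves the first claim.

Under the second hypothesis, $M$ has elements of orders $-\nu,-\nu+2,\dots,\nu$. Fix $\lambda$, take $g\in M$ of order $-\nu$, and let $j$ be the order of $(L-\lambda)g$. As long as $j<\nu$, we can raise $j$ by subtracting from $g$ an element of $M$ of order $j+2$. Once $j\ge\nu$, we subtract multiples of $\xi^{j+2}$ instead. This produces a Laurent series solution of order $-\nu$. Starting from $\xi^{\nu+1}$ produces a second solution. Both converge, so $U$ is monodromy-free.

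The space $M+W_\nu$ is invariant. By the first claim it has no orders other than those of $W_\nu$, so it equals $W_\nu$. Under the last hypothesis, repeated application of $L$ produces every order of $W_\nu$ in $M$, and hence $M=W_\nu$. $\square$

*Proof of Theorem 1.5.* (a) The operator $T_0$ is holomorphic at infinity in the sense explained after (1.1), and $u_\tau$ is bounded there. At each root of $\tau$, the operator $\gamma T_\tau\gamma^{-1}$ preserves $W_{\nu_a}$. Hence $T_\tau$ preserves $\mathcal U_\tau$.

Multiplication by $\prod(z-a)^{\nu_a}$ identifies $\mathcal U_\tau$ with the subspace of $\mathcal P_{k+|\nu|}$ cut out by $\nu_a$ linear conditions at each root $a$. These conditions say that, after multiplication by a unit, the coefficients of $\xi,\xi^3,\dots,\xi^{2\nu_a-1}$ vanish. By Hermite interpolation they are independent if $2|\nu|\le k+|\nu|+1$. This proves (a).

(b) Dividing by a common factor and lowering $n$ preserves (1.3). We may thus assume that the elements of $\mathcal U$ have no common zero on $\mathbb P^1$. By (1.3), $\dim\mathcal U\ge3$, so Cramer's rule shows that the coefficients of $T$ are rational.

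Fix a point of $\mathbb P^1$ and a local coordinate $\zeta$. Let $S\subset\{0,\dots,n\}$ be the set of orders of elements of $\mathcal U$ at this point. Then $0\in S$ and $|S|=\dim\mathcal U$. Write
$$T\zeta^j=\sigma(j)\zeta^{j-\kappa}+\text{higher powers},$$
where $\sigma\ne0$ is a polynomial of degree at most two. If $\kappa\ge1$, the least element of $S$ in each residue class modulo $\kappa$ is a root of $\sigma$. So $S$ meets at most two classes.

- If $\kappa\ge3$, then $|S|\le(2n+4)/3$, contrary to (1.3).
- If $\kappa\le0$, the coefficients of $T$ are holomorphic at the point. The same holds for $\kappa=1$, because then $\sigma(0)=0$. In both cases the leading coefficient vanishes there.
- If $\kappa=2$, then $S$ meets both parities, since $|S|>n/2+1$. The roots of $\sigma$ are $0$ and an odd number $2\nu+1$, and the leading coefficient is holomorphic and nonzero.

The leading coefficient $p$ therefore has no pole in any chart, so it is a binary quartic. Move one of its roots to infinity. The points with $\kappa=2$ form the set $Z$, and only finitely many of them have $\nu_a>0$. Put
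$$\eta=\prod(z-a)^{\nu_a},\qquad \hat T=\eta^{-1}T\eta .$$

At $a\in Z$, the indicial roots of $\hat T$ are $-\nu_a$ and $\nu_a+1$, so its first-order coefficient is holomorphic. Conjugation by a unit brings it to the form $D^2-U$. The set $S$ has at most $(n+1)/2-\nu_a$ odd elements. It therefore has more than $\nu_a$ even elements, and one of them is at least $2\nu_a$. By Lemma 2.2, $U$ is monodromy-free at $a$, and the local image of $\eta^{-1}\mathcal U$ lies in $W_{\nu_a}$.

Let $\tau=\prod(z-a)^{\nu_a(\nu_a+1)/2}$ and $k=n-|\nu|$. By Lemma 2.1, $\hat T+u_\tau$ is holomorphic on $Z$. It is also holomorphic at the roots of $p$, including infinity. It is thus an operator $T_0$ of the form (1.1), and $\eta^{-1}\mathcal U\subset\mathcal U_\tau$.

It remains to see that $k\ge0$. Let $b$ be the codimension of $\mathcal U$; by (1.3), $2(b+1)\le n+1$. If $|\nu|>b$, choose $b+1$ of the conditions described in (a), taking an initial segment of the list at each point. They are independent on $\mathcal P_n$ and vanish on $\mathcal U$, which is impossible. Hence $|\nu|\le b$ and $k+1\ge\dim\mathcal U$. $\square$

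## 3 Locus polynomials and Calogero–Moser spaces

The equations for the roots of $\tau$ become singular when roots collide. In this section we replace them by critical point equations on a smooth variety.

Let $\mathcal C_m$ be the set of quadruples $(X,Y,v,w)$ with $[X,Y]+I=vw$, modulo $\mathrm{GL}_m$. Here $X,Y$ are $m\times m$ matrices, $v$ is a column and $w$ is a row.

Call a family of subspaces $M_y\subset\mathbb C((x-y))$, $y\in\mathbb C$, *adelic* if it satisfies three conditions:

- $M_y=\mathbb C[[x-y]]$ for all but finitely many $y$;
- each $M_y$ contains $(x-y)^N\mathbb C[[x-y]]$ for some $N$;
- the orders $s_0<s_1<\cdots$ occurring in $M_y$ satisfy $s_i=i$ for large $i$.

We use the following results of Wilson [19], with his two variables interchanged by the bispectral involution.

**(W1)** $\mathcal C_m$ is a smooth affine symplectic variety of dimension $2m$, with form $\operatorname{tr}dY\wedge dX$. The points where $X$ has distinct eigenvalues are dense.

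**(W2)** There is a bijection between $\bigsqcup_m\mathcal C_m$ and the adelic families. Under it, $y$ is an eigenvalue of $X$ of multiplicity $\sum_i(i-s_i)$. If $t$ is not an eigenvalue of $Y$, then
$$\psi(x,t)=e^{xt}\big(1-w(t-Y)^{-1}(x-X)^{-1}v\big)$$
is the only function $e^{xt}(1+R(x))$, with $R$ rational and $R(\infty)=0$, that lies in every $M_y$. For a polynomial $f$, replacing $Y$ by $Y+f'(X)$ replaces $M_y$ by $e^fM_y$.

**(W3)** The action $(X,Y)\mapsto(cX,c^{-1}Y)$ of $\mathbb C^\times$ has exactly $N_1(m)$ fixed points on $\mathcal C_m$.

**Lemma 3.1.** The functions $wY^jX^lv$ separate tangent vectors of $\mathcal C_m$. A sequence converges to a point of $\mathcal C_m$ if these functions converge to their values at that point.

*Proof.* For words $E,F$ in $X,Y$ we have
$$wE[X,Y]Fv=(wEv)(wFv)-wEFv .$$
By induction, every $wEv$ is a polynomial in the given functions.

The vector $v$ is cyclic, since otherwise $[X,Y]=-I$ on a nonzero quotient. Dually, $w$ is cyclic. Near a given point we can therefore choose words for which the $m\times m$ matrix $(wE_\alpha F_\beta v)$ is invertible. In the basis $F_\beta v$, the entries of $X,Y,v,w$ are rational functions of the $wEv$, regular at that point. $\square$

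**Proposition 3.2.** Let $f$ be holomorphic on a disc $\Delta$. On the part of $\mathcal C_m$ where the eigenvalues of $X$ lie in $\Delta$, put
$$H_f=\operatorname{tr}f(X)-\operatorname{tr}Y^2 .$$
The map $(X,Y,v,w)\mapsto\tau(x)=\det(x-X)$ is a bijection from the critical points of $H_f$ onto the monic polynomials of degree $m$, with roots in $\Delta$, for which $f-2(\log\tau)''$ is monodromy-free.

*Proof.* Fix a point of $\mathcal C_m$, and put $L=D^2-f+2(\log\tau)''$. We claim that the point is critical if and only if $LM_y\subset M_y$ for all $y\in\Delta$. Both conditions involve only finite jets of $f$ at the eigenvalues of $X$, so we may take $f$ to be a polynomial.

Write $A=x-X$, $B=t-Y$ and $\varphi=e^{-xt}\psi$. Using $vw=I+[A,B]$ and $\operatorname{tr}A^{-2}=wA^{-2}v$, we find
$$\varphi''+2t\varphi'-2\operatorname{tr}(A^{-2})\,\varphi=2wB^{-1}A^{-1}YA^{-1}v .$$
The right-hand side is the derivative of $\varphi$ along $(\delta X,\delta Y)=(-2Y,0)$. By the last statement of (W2), the derivative of $\psi$ along $(0,f'(X))$ is congruent to $f\psi$ modulo each $M_y$. Therefore
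$$L\psi\equiv\delta\psi\pmod{M_y},\tag{3.1}$$
where $\delta=(-2Y,-f'(X))$ is the Hamiltonian vector field of $H_f$.

Suppose that $L$ preserves every $M_y$. Then $\delta\psi$ lies in every $M_y$ and equals $e^{xt}R(x)$ with $R$ rational and $R(\infty)=0$. It vanishes by (W2), so $\delta=0$ by Lemma 3.1.

Conversely, suppose that $\delta=0$. Then $L\,\partial_t^j\psi\in M_y$ for all $j$ and $y$. Since $\partial_t^j\psi=e^{xt}(x^j+\cdots)$ at infinity, (W2) shows that these functions span all the $e^{xt}R(x)$, with $R$ rational, that lie in every $M_y$. By interpolation, this span is dense in each $M_y$ in the $(x-y)$-adic topology. Hence $LM_y\subset M_y$, and the claim follows.

At a critical point, Lemma 2.2 now shows that the potential is monodromy-free and that $M_y=W_{\nu_y}$. So the point is determined by $\tau$. In the other direction, a monodromy-free $\tau$ gives the invariant adelic family $(W_{\nu_y})$. For this family $\sum(i-s_i)=\nu_y(\nu_y+1)/2$, so it corresponds to a critical point with $\det(x-X)=\tau$. $\square$

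**Proposition 3.3.** Let $f_i\to f$ locally uniformly on $\Delta$, and let $\tau_i\to\tau$ be monic polynomials of degree $m$, all with roots in $\Delta$. Suppose that each $f_i-2(\log\tau_i)''$ is monodromy-free. Then so is $f-2(\log\tau)''$, and the associated points of $\mathcal C_m$ converge to the point associated with $\tau$.

*Proof.* The first assertion was noted after Lemma 2.1.

Let $\mathcal O$ be the ring of holomorphic functions on $\Delta$. Let $\mathcal W_i$ consist of the meromorphic functions on $\Delta$ that lie in all the local spaces $W_{\nu}$ attached to $\tau_i$, and define $\mathcal W$ from $\tau$ in the same way. Then
$$\tau_i\mathcal W_i=E_i\oplus\tau_i^2\mathcal O,$$
where $E_i$ is an $m$-dimensional space of polynomials of degree less than $2m$.

Let $E$ be any limit point of the $E_i$ in the Grassmannian. The space $\tau^{-1}(E\oplus\tau^2\mathcal O)$ is invariant under $L=D^2-f+2(\log\tau)''$. Indeed, write one of its elements as a limit of $g_i\in\mathcal W_i$, and let $L_i$ be the operator attached to $f_i,\tau_i$. The holomorphic functions $\tau_iL_ig_i$ converge on circles avoiding the roots, and hence everywhere.

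This space contains $\tau\mathcal O$. Applying powers of $L$ to functions that vanish to high order at all roots but one, we see that it contains $\mathcal W$. Both spaces have dimension $m$ modulo $\tau\mathcal O$, so they coincide. Thus $E_i\to E$ and $\tau\mathcal W=E\oplus\tau^2\mathcal O$.

For $t$ outside the spectrum of $Y$, the function $\psi$ is the unique element of $\mathcal W$ of the form $e^{xt}(1+P/\tau)$ with $\deg P<m$. It is determined by a nonsingular $m\times m$ linear system that depends continuously on $\tau$ and $E$. Hence $\psi_i\to\psi$, locally uniformly in such $t$.

The coefficient of $x^{-1}$ in $e^{-xt}\psi$ is $-w(t-Y)^{-1}v=-\operatorname{tr}(t-Y)^{-1}$. By the argument principle, the eigenvalues of $Y_i$ converge to those of $Y$. Cauchy's formula on large circles now shows that every $w_iY_i^jX_i^lv_i$ converges to $wY^jX^lv$, and Lemma 3.1 applies. $\square$

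We return to a general quartic $p$. The function $z(x)$ identifies $\mathbb C/\Gamma$ with $\mathbb P^1$ minus the multiple roots of $p$. Here $\Gamma$ is a lattice $\Lambda$ of rank $0$, $1$ or $2$, extended by $x\mapsto-x$ when $p$ has a simple root.

Let $\wp$ be the Weierstrass function of $\Lambda$. In ranks $0$ and $1$ this means $x^{-2}$ and $(\pi/\omega)^2\sin^{-2}(\pi x/\omega)$, respectively. Comparing poles gives
$$u_{z(y)}=2\sum_\varepsilon\wp(x-\varepsilon y)+\text{const},\tag{3.2}$$
where $\varepsilon$ runs over $\{\pm1\}$ if $p$ has a simple root, and $\varepsilon=1$ otherwise. The additive constants play no role below.

Choose discs $\Delta_\alpha$ in the $x$-plane that project injectively onto disjoint subsets of $Z$, and integers $m_\alpha$ with sum $m$. On the part of $\prod\mathcal C_{m_\alpha}$ where $X_\alpha$ has its eigenvalues in $\Delta_\alpha$, put
$$H=\sum_jV(y_j)+\sum_{j,l,\varepsilon}\wp_*(y_j-\varepsilon y_l)-\sum_\alpha\operatorname{tr}Y_\alpha^2 .\tag{3.3}$$
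The $y_j$ are the eigenvalues of all the $X_\alpha$. The star means that $(y_j-y_l)^{-2}$ is subtracted when $\varepsilon=1$ and $y_j,y_l$ lie in the same disc. The function $H$ is holomorphic.

On $\Delta_\alpha$ we have $V+u_\tau=f_\alpha-2(\log\det(x-X_\alpha))''$ with $f_\alpha$ holomorphic. The derivative of the first two sums in (3.3) with respect to $y_j\in\Delta_\alpha$ is $f_\alpha'(y_j)$. At each point, therefore, $dH=\sum_\alpha dH_{f_\alpha}$, with the $f_\alpha$ held fixed. By Proposition 3.2, *the critical points of $H$ correspond bijectively to the locus polynomials with $m_\alpha$ roots in each $\Delta_\alpha$.*

**Definition 3.4.** The *multiplicity* of an isolated locus polynomial is the Milnor number of $H$ at the corresponding critical point.

This does not depend on the discs. Changing a lift acts by $(X,Y)\mapsto(\pm X+\omega,\pm Y)$, so it suffices to consider subdivision. Suppose that the spectrum of $X$ splits into two disjoint parts, and write the matrices in block form. The equation $[X,Y]+I=vw$ determines the off-diagonal blocks of $Y$, which identifies $\mathcal C_m$ locally with $\mathcal C_{m_1}\times\mathcal C_{m_2}$. Moreover,
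$$\operatorname{tr}Y^2=\operatorname{tr}Y_1^2+\operatorname{tr}Y_2^2-2\sum(y_j-y_l)^{-2},$$
where $y_j$ and $y_l$ run over the first and second parts. This is immediate for distinct eigenvalues and follows in general by density. So the two versions of (3.3) agree.

## 4 Deformation argument and proof of theorems

We first show that the roots of locus polynomials cannot reach the roots of $p$. The total multiplicity is then constant, and we compute it for large potentials. Throughout, $m$ is fixed.

**Lemma 4.1.** There is no sequence of potentials $V_i\in\mathcal V$, locus polynomials $\tau_i$ of level $m$, points $y_i$ over roots of $\tau_i$, and radii $\rho_i$ (bounded if $\Lambda\ne0$) such that $V_i$ is holomorphic on $|x-y_i|<\rho_i$ and
$$|V_i''|\le C\,\frac{|V_i'(y_i)|}{\rho_i}\ \text{ on this disc},\qquad \rho_i^3\,|V_i'(y_i)|\to\infty .$$

*Proof.* Choose $h_i$ with $h_i^3V_i'(y_i)=1$, and put $x=y_i+h_i\xi$. Then $h_i/\rho_i\to0$, and $h_i^2(V_i-V_i(y_i))\to\xi$ locally uniformly. By (3.2), a subsequence of the rescaled potentials converges, up to constants, to
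$$\xi+\sum_b\frac{2\mu_b}{(\xi-b)^2}.$$
The sum is finite, it includes $b=0$, and the $\mu_b$ are positive integers. The limit is monodromy-free, so its coefficient $c_1$ vanishes at each $b$:
$$1-4\sum_{b'\ne b}\frac{\mu_{b'}}{(b-b')^3}=0 .$$
Multiplying by $\mu_b$ and summing gives $\sum\mu_b=0$, a contradiction. $\square$

The next lemma can also be read off from the classification in [4]. We give a short direct proof.

**Lemma 4.2.** Let $\theta\notin\mathbb Z$, and let
$$U=\frac{\theta^2-\frac14}{x^2}+\sum_{j=1}^{l}\Big(\frac2{(x-b_j)^2}+\frac2{(x+b_j)^2}\Big),\qquad b_j\ne0,$$
with repetitions allowed. If $U$ is monodromy-free at every $\pm b_j$, then $l=0$.

*Proof.* Consider the functions $x^{\theta+1/2}\phi(x^2)$, where $\phi$ is rational with finite poles only at the $b_j^2$, that lie in the local space $W_\nu$ at each $\pm b_j$. They form a space invariant under $D^2-U$.

Let $S\subset\mathbb Z$ be the set of degrees of the nonzero $\phi$. It is bounded below. Each point $b_j^2$ allows a pole of order $\nu$ and imposes $\nu$ conditions. So for large $d$, exactly $d+1$ elements of $S$ are at most $d$.

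At infinity, $D^2-U$ lowers the degree $j$ by one and multiplies the leading coefficient by $4(j(j+\theta)-l)$. This quadratic has at most one integer root, because $\theta\notin\mathbb Z$. Hence $S=\{j\ge j_0\}$, where $j_0$ is that root. The count above gives $j_0=0$, and therefore $l=0$. $\square$

**Proposition 4.3.** Let $V_i\to V$ in $\mathcal V$, with $V$ admissible, and let $\tau_i$ be a locus polynomial of level $m$ for $V_i$. Then the roots of the $\tau_i$ stay in a compact subset of $Z$.

*Proof.* Suppose that a root $z(y_i)$ tends to a root $e$ of $p$. If $e$ is not regular, the behaviour of $V$ near $e$ is given by the following table, with $c\ne0$ and $\beta\neq0$.

| Multiplicity of $e$ | Behaviour of $V$ | $\rho_i$ |
|---|---|---|
| $1$, with $d_e\ge2$ | $c\,x^{-2d_e}$ as $x\to0$ | $\lvert y_i\rvert/2$ |
| $2$ | $c\,e^{\beta x}$ as $\operatorname{Re}(\beta x)\to+\infty$ | $1$ |
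| $3$ | $c\,x^{2d_e}$ as $x\to\infty$ | $\lvert y_i\rvert/2$ |
| $4$ | $c\,x^{d_e}$ as $x\to\infty$ | $\lvert y_i\rvert/2$ |

In each case these radii satisfy the hypotheses of Lemma 4.1, which is impossible.

If $e$ is regular, place it at $x=0$, and let $y_i$ be the pole of $u_{\tau_i}$ closest to $0$. Rescale by $x=y_i\xi$. A subsequence converges to a potential as in Lemma 4.2, with $\theta=\theta_e$ and $l\ge1$. This is again impossible. $\square$

**Proposition 4.4.** Let $V^{(g)}=g^2V_1+gV_2+V_3$ with $V_1,V_2,V_3\in\mathcal V$. Suppose that $V_1$ has poles of order exactly $d_e$ at every root of $p$, and that its critical points in $Z$ are nondegenerate. For large $|g|$, the potential $V^{(g)}$ has exactly $N_r(m)$ locus polynomials of level $m$, all of multiplicity one.

*Proof.* The form $dV_1$ has poles of orders $d_e+1$, so it has $r$ zeros. Let $c_1,\dots,c_r$ be lifts of them to the $x$-plane.

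We claim that every root of a locus polynomial lies within $O(|g|^{-1/2})$ of some $c_\alpha$, modulo $\Gamma$. Otherwise, take a sequence of roots $y_i$ violating this, with $|g_i|\to\infty$ and $z(y_i)$ convergent in $\mathbb P^1$. Lemma 4.1 gives a contradiction in each of three cases.

- If the limit is a noncritical point of $Z$, take $\rho_i$ constant.
- If $y_i\to c_\alpha$, take $\rho_i=|y_i-c_\alpha|$. The derivative of the potential at $y_i$ has size $|g_i|^2\rho_i$, and $|g_i|^2\rho_i^4\to\infty$.
- If the limit is a root of $p$, take $\rho_i$ from the table. The first row now covers $d_e=1$ as well, because of the factor $g_i^2$.

Fix small discs $\Delta_\alpha$ about the $c_\alpha$ and a decomposition $m=\sum m_\alpha$. Choose $h_\alpha$ with $h_\alpha^4g^2V_1''(c_\alpha)=2$, and substitute
$$x=c_\alpha+h_\alpha\xi,\qquad X_\alpha=c_\alpha+h_\alpha\tilde X_\alpha,\qquad Y_\alpha=h_\alpha^{-1}\tilde Y_\alpha .$$
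Then $h_\alpha^2(f_\alpha-f_\alpha(c_\alpha))\to\xi^2$. After its $\alpha$-th component is multiplied by $h_\alpha^2$, the form $dH$ converges locally uniformly on $\prod\mathcal C_{m_\alpha}$ to
$$\sum_\alpha d\operatorname{tr}\big(\tilde X_\alpha^2-\tilde Y_\alpha^2\big).\tag{4.1}$$

The automorphism $(X,Y)\mapsto(X-Y,X+Y)/\sqrt2$ identifies $\operatorname{tr}(X^2-Y^2)$ with twice the Hamiltonian $\operatorname{tr}XY$ of the action in (W3). At an isolated fixed point of a torus on a smooth variety, all tangent weights are nonzero. Hence (4.1) has $\prod N_1(m_\alpha)$ zeros, all nondegenerate. For large $|g|$, each of them has exactly one zero of $dH$ nearby, and this zero is nondegenerate.

There are no others. Indeed, the rescaled roots of any sequence of locus polynomials with $|g|\to\infty$ are bounded, by the claim. By Proposition 3.3, a subsequence of the corresponding points converges to a zero of (4.1). Summing over the decompositions of $m$ gives $N_r(m)$. $\square$

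**Remark 4.5.** By Oblomkov's theorem [14], the limiting polynomial at $c_\alpha$ is the Hermite Wronskian of a partition of $m_\alpha$. For large $|g|$, the locus polynomials are thus labelled by placing one partition at each critical point of $V_1$.

We can now prove the remaining theorems.

*Proof of Theorem 1.6.* By Lemma 2.1, the pairs $(V,\tau)$ with $\tau$ a locus polynomial of level $m$ form a constructible set. For admissible $V$, the fibre is bounded by Proposition 4.3. A bounded constructible subset of $\mathbb C^m$ is finite.

By Propositions 4.3 and 3.3, every locus polynomial of a nearby potential corresponds to a point close to one of the finitely many critical points belonging to $V$. Milnor numbers are conserved under deformation. The total multiplicity is therefore locally constant on the set of admissible potentials. This set is connected, being the complement of a locally finite union of complex hyperplanes.

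The linear system $\{dV:V\in\mathcal V\}$ has no base points in $Z$, since it contains $dz$. By Bertini's theorem, a generic $V_1$ satisfies the hypotheses of Proposition 4.4. The potential $g^2V_1$ is admissible for suitable large $g$, so the total multiplicity is $N_r(m)$.

All potentials near $g^2V_1$ have exactly $N_r(m)$ locus polynomials. The set of potentials with this property is constructible, so it contains a nonempty Zariski open set. $\square$

*Proof of Theorem 1.7.* (a) Take $d_e$ to be the multiplicity of $e$, so that $r=s+2$. By (1.2) and covariance, $V\in\mathcal V$. At a multiple root, the pole has order exactly $d_e$ if and only if $Q(e)\neq0$. At a simple root, $z-e\sim p_z(e)x^2/4$, and (1.2) gives $V\sim(\theta_e^2-\frac14)/x^2$ with the stated $\theta_e$. So $V$ is admissible, and Theorem 1.6 gives the count.

Replacing $Q$ by $gQ$ produces a family as in Proposition 4.4, with
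$$V_1=\frac{Q^2}{4p},\qquad dV_1=\frac{Q\,(2Q_zp-Qp_z)}{4p^2}\,dz .$$
The linear system formed by the polynomials $2Q_zp-Qp_z$ has no base points in $Z$. For generic $Q$, both factors in the numerator therefore have simple zeros in $Z$, and they have no common zero there. Proposition 4.4 applies. The last paragraph of the preceding proof, applied in the space of $Q$, gives the generic statement.

(b) By [6, Theorem 3.10], Darboux connected operators are gauge equivalent or are joined by a chain of first-order steps. In Schrödinger form, a step is $U\mapsto U-2(\log\phi)''$, where $\phi$ is an eigenfunction with $\phi_z/\phi$ rational. Such a step preserves trivial monodromy in $Z$.

At each root $e$ of $p$, the function $\phi$ has exponent $\frac14+\frac12\varepsilon_e\theta_e$ in a local coordinate on the $z$-sphere, for some sign $\varepsilon_e$. The step replaces $\theta_e$ by $\theta_e+\varepsilon_e$. At $a\in Z$, it adds $\operatorname{ord}_a\phi$ to the multiplicity of $a$ in $\tau$. By the residue theorem, the level changes by
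$$-1-\tfrac12\sum_e\varepsilon_e\theta_e .$$
It follows that $4m+\sum\theta_e^2$ is unchanged.

The change of level is an integer, so the hypothesis forces all four signs to agree. The hypothesis is preserved by the step. At the end of the chain, the exponents are therefore $\theta_e+j$ for a single $j\in\mathbb Z$.

A Heun operator has level zero. The residue theorem for $Q\,dz/p$ gives $\sum\theta_e=-2(k+1)$. If the chain ends at a Heun operator, then
$$4m=\sum_e\big((\theta_e+j)^2-\theta_e^2\big)=4j(j-k-1).$$
Since $m\ge0$, this has the stated form with $i=-j$ or $i=j-k-1$. $\square$

## 5 Examples

### 5.1 Level one and the Legendre family

Suppose that $p$ has a simple root. By (3.3), the locus polynomials of level one correspond to the critical points of $V(x)+\wp(2x)$. For a Heun operator with four distinct roots, lying under the half-periods $\omega_e$, the equation is
$$\sum_e\theta_e^2\,\wp'(x-\omega_e)=0 .$$
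It has six solutions in the variable $z$ when no $\theta_e$ vanishes.

If all the $\theta_e$ vanish, every point is a solution. The condition on the exponents in Theorem 1.6 therefore cannot be dropped. The trigonometric limit of this case is the Legendre potential $V=-1/(4\sinh^2x)$, for which $V+\wp(2x)=0$. The resulting continuous family is the exceptional Legendre family $\tau\propto1+t(z+1)$ of [7].

### 5.2 Potentials of polynomial growth

Take $p=1$ and $d_\infty=d$.

**Corollary 5.1.** Let $P$ be any polynomial of degree $d\ge1$. Counted with multiplicity, there are exactly $N_{d-1}(m)$ monodromy-free potentials $P-2(\log\tau)''$ with $\tau$ monic of degree $m$. They correspond to the critical points of $\operatorname{tr}P(X)-\operatorname{tr}Y^2$ on $\mathcal C_m$.

By Lemma 2.1, every monodromy-free rational potential with polynomial part $P$ has this form. For $d=2$ we recover Oblomkov's count. For the sextic potentials of [10], the number is $N_5(m)$, where a pole at the origin is included in $\tau$.

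As a check, take $P'=x^2-c$ and two poles $y\pm\delta/2$. The equations reduce to $y=4/\delta^4$ and $\delta^{10}-4c\,\delta^8+64=0$. This gives $5=N_2(2)$ values of $\delta^2$.

### 5.3 Even elliptic finite-gap potentials

An elliptic potential is finite-gap exactly when it is monodromy-free [9]. An even potential with principal part $l(l+1)/\xi^2$, $l\in\mathbb N_0$, at a half-period is automatically monodromy-free there. Its exponent $\theta=l+\frac12$ is not an integer, so Theorem 1.6 applies.

**Corollary 5.2.** Fix any lattice of rank two and any $l_0,\dots,l_3\in\mathbb N_0$. Consider the potentials
$$\sum_{i=0}^3l_i(l_i+1)\wp(x-\omega_i)+2\sum_{j=1}^m\big(\wp(x-y_j)+\wp(x+y_j)\big),$$
where the $y_j$ are not half-periods and may coincide. Counted with multiplicity, exactly $N_6(m)$ of them are finite-gap.

The values $N_6(1)=6$ and $N_6(2)=27$ agree with [16, 17].

### 5.4 Real quasi-exactly solvable potentials

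Take $p=4z$, so that $z=x^2$, and let $Q=g(1-z^2)$ with $g$ large and positive. Up to a constant,
$$V=\frac{g^2}{16}x^6-\Big(\frac{g^2}8+\frac{3(k+1)g}4\Big)x^2+\frac{\theta^2-\frac14}{x^2},\qquad \theta=\frac g4-\frac{k+1}2,$$
and $\gamma=x^{\theta+1/2}e^{-gx^4/16}$.

The function $V_1=(1-z^2)^2/(16z)$ has nondegenerate critical points at $z=\pm1$ and $z=\pm i/\sqrt3$. Place a partition of $m$ at $z=-1$ and empty partitions at the other three points. Near $z=-1$ the rescaling is $x=i+g^{-1/2}\xi$, and complex conjugation of $z$ acts by $\xi\mapsto-\bar\xi$. This map preserves the zeros of every Hermite Wronskian. By the uniqueness in Proposition 4.4, the locus polynomial is real.

For every $k$ and $m$ we thus obtain $N_1(m)$ real potentials $V+u_\tau$ that are regular on $x>0$. Each has at least $k+1$ bound states in the explicit space $\gamma\,\mathcal U_\tau$.

## 6 Summary

We have classified the second-order operators that preserve a polynomial space satisfying the sharp bound (1.3). They are Heun operators with added poles of trivial monodromy. For admissible parameters they are counted by tuples of partitions, with one partition for each critical point of the potential in the strong coupling limit. In the Hermite and Laguerre cases this gives the familiar one and two partitions. For the general Heun operator it gives six, and Darboux transformations no longer produce the extensions.

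Two cases are not covered. When an exponent $\theta_e$ is an integer, Theorem 1.5 still applies but the count can fail, and continuous families such as the exceptional Legendre polynomials can appear. Below the bound (1.3), the leading coefficient can have poles, and further families of operators occur.

## References

[1] Bazhanov V.V., Lukyanov S.L., Zamolodchikov A.B., Higher-level eigenvalues of Q-operators and Schrödinger equation, *Adv. Theor. Math. Phys.* **7** (2003), 711–725.

[2] Chalykh O.A., Feigin M.V., Veselov A.P., Multidimensional Baker–Akhiezer functions and Huygens' principle, *Comm. Math. Phys.* **206** (1999), 533–566.

[3] Conti R., Masoero D., Counting monster potentials, *J. High Energy Phys.* **2021** (2021), no. 2, 059.

[4] Duistermaat J.J., Grünbaum F.A., Differential equations in the spectral parameter, *Comm. Math. Phys.* **103** (1986), 177–240.

[5] Felder G., Veselov A.P., Harmonic locus and Calogero–Moser spaces, arXiv preprint, 2024.

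[6] García-Ferrero M.Á., Gómez-Ullate D., Milson R., A Bochner type characterization theorem for exceptional orthogonal polynomials, *J. Math. Anal. Appl.* **472** (2019), 584–626, arXiv:1603.04358.

[7] García-Ferrero M.Á., Gómez-Ullate D., Milson R., Exceptional Legendre polynomials and confluent Darboux transformations, *SIGMA* **17** (2021), 016, arXiv:2008.02822.

[8] García-Ferrero M.Á., Gómez-Ullate D., Milson R., Classification of exceptional Jacobi polynomials, arXiv:2409.02656.

[9] Gesztesy F., Weikard R., Picard potentials and Hill's equation on a torus, *Acta Math.* **176** (1996), 73–107.

[10] Gibbons J., Veselov A.P., On the rational monodromy-free potentials with sextic growth, *J. Math. Phys.* **50** (2009), 013513.

[11] Gómez-Ullate D., Kamran N., Milson R., Quasi-exact solvability in a general polynomial setting, *Inverse Problems* **23** (2007), 1915–1942.

[12] González-López A., Kamran N., Olver P.J., Normalizability of one-dimensional quasi-exactly solvable Schrödinger operators, *Comm. Math. Phys.* **153** (1993), 117–146.

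[13] Grigorev A., Mukhin E., Monodromy free Schrödinger operators and affine $\mathfrak{sl}_2$ master functions, arXiv:2605.30164.

[14] Oblomkov A.A., Monodromy-free Schrödinger operators with quadratically increasing potentials, *Theoret. and Math. Phys.* **121** (1999), 1574–1584.

[15] Post G., Turbiner A., Classification of linear differential operators with an invariant subspace of monomials, *Russian J. Math. Phys.* **3** (1995), 113–122.

[16] Treibich A., Hyperelliptic tangential covers and finite-gap potentials, *Russian Math. Surveys* **56** (2001), 1107–1151.

[17] Treibich A., Hyperelliptic tangential covers and even elliptic finite-gap potentials, back and forth, arXiv preprint, 2025.

[18] Turbiner A.V., Quasi-exactly-solvable problems and $\mathfrak{sl}(2)$ algebra, *Comm. Math. Phys.* **118** (1988), 467–474.

[19] Wilson G., Collisions of Calogero–Moser particles and an adelic Grassmannian, *Invent. Math.* **133** (1998), 1–41.
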